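\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\O{\Omega}
\def\G{\mathcal{G}}
\def\M{\mathcal{M}}
\def\C{\mathcal{C}}
\def\jv{\langle v\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Optimal regularity of the stationary Boltzmann equation]{Beyond one derivative: the optimal regularity of the stationary linearized Boltzmann equation in a bounded convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal fractional regularity in the space variable for the stationary linearized Boltzmann equation with incoming data in a bounded convex domain. If the boundary has positive curvature, solutions with $C^{1,1/4}$ data belong to $L^2_vH^s_x$ for all $s<5/4$, and this fails for $s=5/4$ even with smooth data. For an arbitrary bounded convex domain, of any size and with no smoothness of the boundary, all solutions with smooth data belong to $L^2_vH^s_x$ if and only if an explicit integral over $\O\times\O$ converges. The resulting thresholds fill the interval $[1,5/4]$. We prove the corresponding criterion in $L^p$ for all $1<p<\infty$.

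\medskip
\noindent\emph{Keywords:} Boltzmann equation; optimal regularity; averaging lemmas; Besov spaces; convex domains
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Two mechanisms govern the regularity of the Boltzmann equation in a bounded domain. Velocity averages are smoother than the solution itself \cite{Ag,GLPS}, while the exit time is singular along trajectories that graze the boundary. Chen, Chuang, Hsia and Su \cite{CCHS} used the first mechanism to obtain regularity of order $1^-$ for the stationary linearized equation in a domain of positive curvature. In this article, we find out exactly how much regularity the second one permits. For the domains of \cite{CCHS}, the answer is $(5/4)^-$.

Let $\O\subset\R^3$ be a nonempty bounded open convex set, and let
\[
\Gamma_-:=\{(q,v)\in\partial\O\times\R^3:\ q+tv\in\O\text{ for small }t>0\}.
\]
For a $C^1$ boundary with outward normal $n$, this is the set where $n(q)\cdot v<0$. We study the problem
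\begin{equation}\label{eq:BVP}
v\cdot\nabla_xf=Lf\quad\text{in }\O\times\R^3,\qquad f=g\quad\text{on }\Gamma_-.
\end{equation}
As in \cite{CCHS}, $L=-\nu(v)+K$ is the linearized collision operator for hard spheres, cutoff hard potentials or cutoff Maxwellian molecules; see Section~\ref{sec:collision}. For $x\in\O$ and $v\ne0$, put
\[
\tau_-(x,v):=\inf\{t>0:x-tv\notin\O\},\qquad q_-(x,v):=x-\tau_-(x,v)v,
\]
and
\begin{align*}
Jg(x,v)&:=e^{-\nu(v)\tau_-(x,v)}g(q_-(x,v),v),\\
S_\O H(x,v)&:=\int_0^{\tau_-(x,v)}e^{-\nu(v)t}H(x-tv,v)\,dt .
\end{align*}
A solution of \eqref{eq:BVP} is a function $f\in L^2(\O\times\R^3)$ satisfying
\begin{equation}\label{eq:IE}
f=Jg+S_\O Kf.
\end{equation}
For all data considered below it exists and is unique, by Lemma~\ref{lem:L2}.

\begin{defi}
For $s>0$ and $1<p<\infty$, let $B^s_p(\O)$ be the space of restrictions to $\O$ of functions in the Besov space $B^s_{p,p}(\R^3)$. We write $L^p_vB^s_p$ for $L^p(\R^3_v;B^s_p(\O))$, and $L^2_vH^s_x$ when $p=2$.
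\end{defi}

Recall that $B^s_2(\O)=H^s(\O)$, and that $B^s_p(\O)$ is the Sobolev--Slobodeckij space $W^{s,p}(\O)$ if $s$ is not an integer. We use two classes of measurable incoming data. The first is that of \cite{CCHS}, and it contains the second.

\begin{assump}\label{as:g}
There are $a,C>0$ such that, for all $(q_1,v),(q_2,v)\in\Gamma_-$,
\[
|g(q_1,v)|\le Ce^{-a|v|^2},\qquad |g(q_1,v)-g(q_2,v)|\le C|q_1-q_2|.
\]
\end{assump}

\begin{defi}
Let $0<\alpha<1$. We say $g$ is of class $C^{1,\alpha}$ if it is the restriction to $\Gamma_-$ of a measurable function $G$ with $\|G(\cdot,v)\|_{C^{1,\alpha}(\overline\O)}\le Ce^{-a|v|^2}$ for some $a,C>0$.
\end{defi}

Let us review what is known. The main theorem of \cite{CCHS} states that $f\in L^2_vH^s_x$ for all $s<1$ under Assumption~\ref{as:g}, provided that $\partial\O$ is $C^2$ with positive Gaussian curvature. Kawagoe \cite{Ka} extended this to $C^1$ convex domains, and also treated soft potentials and the weakly nonlinear problem, always with $s<1$. Order one was reached in \cite{CCHKS} for small domains of positive curvature. For small $C^2$ convex domains, Chen, Hsia, Kawagoe and Su \cite{CHKS} proved $W^{1,p}$ regularity for $p<2$, and for $p<3$ if the curvature is positive, with counterexamples at both endpoints. In the curved case the smallness was removed by Chen, Hsia and Kawagoe \cite{CHK}. For diffuse reflection, the range $p<3$ is due to H.~Chen and Kim \cite{CK}. None of these results gives global Sobolev regularity of order greater than one. In the opposite direction, Guo, Kim, Tonon and Trescases \cite{GKTT} showed for the time dependent problem that second derivatives need not exist up to the boundary.

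Our first result concerns the domains of \cite{CCHS}. For $h\in\R^3$, we write
\begin{align*}
\Delta_hu(x)&:=u(x+h)-u(x), & x\in\O^1_h&:=\O\cap(\O-h),\\
\Delta^2_hu(x)&:=u(x+h)-2u(x)+u(x-h), & x\in\O^2_h&:=(\O+h)\cap(\O-h).
\end{align*}

\begin{thm}\label{thm:curved}
Suppose $\partial\O$ is $C^2$ with positive Gaussian curvature.
\begin{enumerate}
\item[(a)] Under Assumption~\ref{as:g}, $f-Jg\in L^2_vH^s_x$ for all $s<5/4$.
\item[(b)] If $g$ is of class $C^{1,1/4}$, then $f\in L^2_vH^s_x$ for all $s<5/4$. If $g$ is of class $C^{1,\alpha}$ with $\alpha>1/4$, we have the endpoint estimate
\begin{equation}\label{eq:endpoint}
\|\Delta_h^2f\|_{L^2(\O_h^2\times\R^3)}\le C|h|^{5/4}.
\end{equation}
\item[(c)] There is a datum $g=g(v)\in C_c^\infty(\R^3)$ for which $f\notin L^2_vH^{5/4}_x$.
\end{enumerate}
\end{thm}

Behind this theorem is a necessary and sufficient condition valid in every convex domain. Let $d(x):=\dist(x,\R^3\setminus\O)$, and define
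\begin{equation}\label{eq:G}
\G_{s,p}(\O):=\int_\O\int_\O\frac{w_p(|x-y|)}{d\bigl(\frac{x+y}2\bigr)^{sp}}\,dxdy,
\qquad
w_p(r):=\begin{cases}r^{p-3},&p<3,\\ \log(e+1/r),&p=3,\\ 1,&p>3.\end{cases}
\end{equation}
The following is the main result of this article.

\begin{thm}\label{thm:main}
Let $\O$ be any bounded convex domain, $1<p<\infty$ and $s>0$.
\begin{enumerate}
\item[(a)] Suppose $\G_{s,p}(\O)<\infty$. Then $f\in L^p_vB^s_p$ for every $g$ of class $C^{1,\alpha}$ with $1+\alpha>s$. If $p\ge3/2$, then also $f-Jg\in L^p_vB^s_p$ for every $g$ satisfying Assumption~\ref{as:g}.
\item[(b)] Suppose $\G_{s,p}(\O)=\infty$. Then $f\notin L^p_vB^s_p$ for a certain datum $g_*=g_*(v)\in C_c^\infty(\R^3)$, which does not depend on $s$ or $p$. Moreover, $f-Jg\notin L^p_vB^s_p$ for $g=e^{-|v|^2/2}$.
\end{enumerate}
\end{thm}

The condition can be evaluated explicitly. Set
\[
\sigma_p:=\frac{3+\min\{p,3\}}{2p},\qquad\text{so that}\qquad \sigma_2=\frac54,\qquad \frac2p<\sigma_p<1+\frac1p .
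\]

\begin{thm}\label{thm:geometry}
Let $\O$ be a bounded convex domain and $1<p<\infty$.
\begin{enumerate}
\item[(a)] $\G_{s,p}(\O)$ is finite for $s<2/p$ and infinite for $s\ge\sigma_p$.
\item[(b)] If $\partial\O$ contains a planar disk, then $\G_{s,p}(\O)<\infty$ if and only if $s<2/p$.
\item[(c)] If $\partial\O$ is $C^2$ with positive Gaussian curvature, then $\G_{s,p}(\O)<\infty$ if and only if $s<\sigma_p$. For $p=2$, positive mean curvature is enough.
\item[(d)] If $\O=\{(x',x_3)\in\R^2\times\R:|x'|^N+|x_3|<1\}$ with real $N>6$, then $\G_{s,2}(\O)<\infty$ if and only if $s<1+\frac3{2N}$.
\end{enumerate}
\end{thm}

Thus, for $p=2$, the possible thresholds are exactly the numbers in $[1,5/4]$, and order $5/4$ fails in every convex domain. The exponents $p=2$ and $p=3$ of \cite{CHKS} are the points where the curves $s=2/p$ and $s=\sigma_p$ cross the line $s=1$.

The next proposition removes all hypotheses on $\partial\O$ from the theorem of \cite{CCHS}. It also shows that, to go further, one must either subtract the explicit term $Jg$ or strengthen Assumption~\ref{as:g}, as we did above.

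\begin{prop}\label{prop:lip}
Let $\O$ be any bounded convex domain. Under Assumption~\ref{as:g}, $f\in L^2_vH^s_x$ for all $s<1$, and $Kf\in L^2_vH^s_x$ for all $s<3/2$. There is a datum satisfying Assumption~\ref{as:g} for which $f\notin L^2_vH^1_x$.
\end{prop}

The order $(3/2)^-$ is familiar for the scalar flux in neutron transport with isotropic scattering; see \cite{JP}. We do not address soft potentials, the nonlinear equation, or regularity in $v$.

We now sketch the proof. The iteration in \cite{CCHS,Ka} passes through extension by zero, which in general preserves less than half a derivative. It therefore stops below order $\frac12+\frac12$. We take differences of the equation instead. The function $\Delta_h^2f$ solves the same equation in the convex set $U=\O_h^2$, and
\begin{equation}\label{eq:key}
(I-S_UK)\Delta_h^2f=\Delta_h^2Jg+\C_hKf,\qquad \C_h:=\Delta_h^2S_\O-S_U\Delta_h^2 .
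\end{equation}
We invert $I-S_UK$ uniformly over all convex subdomains $U$. The analogue of \eqref{eq:key} for first differences shows that $Kf$ is H\"older continuous in $x$. With this information, the right hand side of \eqref{eq:key} is controlled by differences of $\tau_-$ alone. Finally, $\tau_-$ is concave in $x$, so its second differences have a sign and can be integrated without any smoothness of $\partial\O$. The converse follows from a Hardy inequality.

The article is organized as follows. Section~\ref{sec:collision} lists the properties of $L$ and proves an averaging lemma. Section~\ref{sec:uniform} contains the uniform estimates on subdomains. Sections~\ref{sec:exit} and~\ref{sec:integral} are geometric, and the latter proves Theorem~\ref{thm:geometry}. In Section~\ref{sec:transport} we estimate the right hand side of \eqref{eq:key}. The positive results are proved in Section~\ref{sec:regularity} and the negative ones in Section~\ref{sec:optimal}.

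\section{The linearized collision operator and velocity averaging}\label{sec:collision}
Let $M(v)=\pi^{-3/2}e^{-|v|^2}$ and $\jv=1+|v|$. The operator $L$ is obtained by linearizing the Boltzmann collision operator at $M+M^{1/2}f$, and
\[
Lf=-\nu f+Kf,\qquad Kf(v)=\int_{\R^3}k(v,v_*)f(v_*)\,dv_* .
\]
For the models under consideration the following properties are classical \cite{Caf,Grad}. They are all that we assume about $L$.
\begin{enumerate}
\item[(L1)] $\nu_0\le\nu(v)\le\nu_1\jv$ for some $\nu_0,\nu_1>0$.
\item[(L2)] The kernel $k$ is real and symmetric, and $|k(v,v_*)|\le k_0(v-v_*)$, where $k_0(v)=C|v|^{-1}e^{-|v|^2/8}$.
\item[(L3)] $\int\phi\,L\phi\,dv\le0$ whenever $\jv\phi\in L^2(\R^3)$, and $LM^{1/2}=0$.
\end{enumerate}

We fix some conventions. We assume $0\in\O$, put $D=\diam\O$, and consider only $0<|h|\le D$. The letter $U$ denotes a nonempty open convex subset of $\O$. Replacing $\O$ by $U$ in the definitions of $\tau_-$ and $S_\O$ gives $\tau_U$ and $S_U$. For a function $F$ on $U\times\R^3$ we write
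\[
\|F\|_{p,m}:=\|\jv^mF\|_{L^p(U\times\R^3)},\qquad\|F\|_p:=\|F\|_{p,0}.
\]
Constants may depend on $\O$, $L$, $g$ and the exponents, but never on $h$ or $U$. The notation $A\asymp B$ means $C^{-1}B\le A\le CB$.

By Young's inequality, $K$ is bounded for $\|\cdot\|_{p,m}$ whenever $1\le p\le\infty$ and $m\ge0$. So is $S_U$, because Minkowski's inequality gives
\begin{equation}\label{eq:S}
\|S_UH(\cdot,v)\|_{L^p(U)}\le\min\Bigl\{\frac1{\nu(v)},\frac D{|v|}\Bigr\}\|H(\cdot,v)\|_{L^p(U)}.
\end{equation}

A bounded convex domain is Lipschitz. Hence the characterization of Besov spaces by differences (\cite[Theorem 1.118]{Tr}, see also \cite{DS}) applies. For $0<s<2$ and $1<p<\infty$, a function $u\in L^p(\O)$ belongs to $B^s_p(\O)$ exactly when the right hand side below is finite, and
\begin{equation}\label{eq:besov}
\|u\|_{B^s_p(\O)}^p\asymp\|u\|^p_{L^p(\O)}+\int_{|h|\le D}\frac{\|\Delta_h^2u\|^p_{L^p(\O_h^2)}}{|h|^{3+sp}}\,dh .
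\end{equation}

The next lemma is a version of the averaging lemma of \cite{GLPS}. The use of $K$ as the averaging operator follows \cite{CCHS}. Suppose that $b(\cdot,v)$ is constant along each chord of $U$ parallel to $v$. We may then regard it as a function of the point $y$ in the projection of $U$ onto $v^\perp$, and we set
\[
[b]^2:=\int_{\R^3}\int\nu(v)|v|\,|b(y,v)|^2\,dydv .
\]

\begin{lem}\label{lem:avg}
Let $F=e^{-\nu\tau_U}b+S_UQ$, with $b$ as above and $Q\in L^2(U\times\R^3)$. Then $\|F\|_2\le C([b]+\|Q\|_2)$, and
\[
\|\Delta_hKF\|_{L^2((U\cap(U-h))\times\R^3)}\le C|h|^{1/2}([b]+\|Q\|_2).
\]
\end{lem}

\begin{proof}
Define $W$ on $\R^3\times\R^3$ as follows. In $U\times\R^3$, let $W=Q$. If $z$ is the entry point of a chord of $U$ with direction $v$, let $W(z+tv,v)=2\nu e^{\nu t}b$ for $t<0$. Elsewhere let $W=0$. Then $\|W\|_2^2=2[b]^2+\|Q\|_2^2$, and the function
\[
\bar F(x,v):=\int_0^\infty e^{-\nu t}W(x-tv,v)\,dt
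\]
equals $F$ in $U\times\R^3$. Its Fourier transform in $x$ is $\widehat W/(\nu+iv\cdot\xi)$, which gives the first bound. The integrals of $k_0$ over planes are uniformly bounded. Therefore
\begin{align*}
|\widehat{K\bar F}(\xi,v)|^2&\le\int\frac{k_0(v-v_*)}{\nu_0^2+(v_*\cdot\xi)^2}\,dv_*\int k_0(v-v_*)|\widehat W(\xi,v_*)|^2\,dv_*\\
&\le\frac C{|\xi|}\int k_0(v-v_*)|\widehat W(\xi,v_*)|^2\,dv_* .
\end{align*}
Multiply by $|e^{ih\cdot\xi}-1|^2\le2|h||\xi|$ and integrate in $(\xi,v)$.
\end{proof}

\section{Uniform estimates on convex subdomains}\label{sec:uniform}
Solvability in a fixed smooth domain is well known; see \cite{EGKM,CHK,Ka}. We need bounds that are uniform over the nonsmooth sets $\O_h^1$ and $\O_h^2$, so we use an energy estimate with a multiplier that decreases along trajectories.

\begin{lem}\label{lem:L2}
The operators $I-KS_U$ and $I-S_UK$ are invertible on $L^2(U\times\R^3)$, and their inverses are bounded uniformly in $U$.
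\end{lem}

\begin{proof}
Let $0\le\theta\le1$, $H\in L^2$ and $Q=H-\theta KS_UH$. Put $F=S_UH$ and $\Lambda=\nu-\theta K$. By \eqref{eq:S}, $\jv F\in L^2$. Along almost every chord, $F$ is absolutely continuous, vanishes at the entry point, and satisfies $v\cdot\nabla_xF+\Lambda F=Q$. If $\varphi\ge0$ is bounded and affine in $x$, integration along chords yields
\begin{equation}\label{eq:energy}
-\frac12\iint(v\cdot\nabla_x\varphi)F^2+(\Lambda F,\varphi F)\le(Q,\varphi F),
\end{equation}
where $(\cdot,\cdot)$ is the inner product of $L^2(U\times\R^3)$. Let $Y^2=\iint(\nu+|v|)F^2$. The choice $\varphi=1$ gives $(\Lambda F,F)\le C\|Q\|_2Y$.

Next take $\varphi=D-x\cdot v/|v|\in[0,2D]$. The operator $\Lambda=(1-\theta)\nu-\theta L$ is symmetric and nonnegative, so
\[
|(\Lambda F,\varphi F)|\le(\Lambda F,F)^{1/2}(\Lambda\varphi F,\varphi F)^{1/2}\le C\|Q\|_2^{1/2}Y^{3/2}.
\]
Since $-v\cdot\nabla_x\varphi=|v|$, \eqref{eq:energy} implies
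\begin{equation}\label{eq:vF}
\iint|v|F^2\le C\bigl(\|Q\|_2Y+\|Q\|_2^{1/2}Y^{3/2}\bigr).
\end{equation}
By Schur's test, the operator $K\mathbf 1_{\{|v|<\epsilon\}}$ has norm at most $C\epsilon$ on $L^2$. Hence
\[
\iint\nu F^2=(\Lambda F,F)+\theta(KF,F)\le C\|Q\|_2Y+C\epsilon Y^2+\frac{CY}{\sqrt\epsilon}\Bigl(\iint|v|F^2\Bigr)^{1/2}.
\]
Fix $\epsilon$ small. Together with \eqref{eq:vF} and Young's inequality, this gives $Y\le C\|Q\|_2$. Thus $H=Q+\theta KF$ satisfies $\|H\|_2\le C\|Q\|_2$, uniformly in $\theta$ and $U$. The method of continuity proves the claim for $I-KS_U$. For the other operator, use
\begin{equation}\label{eq:swap}
(I-S_UK)^{-1}=I+S_U(I-KS_U)^{-1}K. \qedhere
\end{equation}
\end{proof}

To pass to other exponents, we use the double iteration that goes back to Vidav \cite{Vi} and underlies Guo's $L^2$--$L^\infty$ method \cite{Guo}.

\begin{lem}\label{lem:Lp}
Let $1<p\le\infty$ and $m\ge2$. For $Q\in L^2(U\times\R^3)$,
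\[
\|(I-KS_U)^{-1}Q\|_{p,m}+\|(I-S_UK)^{-1}Q\|_{p,m}\le C\|Q\|_{p,m}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:swap}, it suffices to treat $A=KS_U$. For $F\in L^4$, let $\Phi(x)=\|F(x,\cdot)\|_{L^4}$, extended by zero outside $U$. Since $k_0\in L^{4/3}$, two applications of H\"older's inequality give
\begin{align*}
|KS_UKF(x,v)|&\le C\int_0^\infty e^{-\nu_0t}\int k_0(v-v_*)\Phi(x-tv_*)\,dv_*dt\\
&\le C\|F\|_4\int_0^\infty e^{-\nu_0t}t^{-3/4}\,dt.
\end{align*}
So $A^2$ maps $L^4$ to $L^\infty$, and it is bounded on $L^1$ and on $L^\infty$. By the Riesz--Thorin theorem, it maps $L^{r_1}$ to $L^{r_2}$ whenever $r_1\le r_2$ and $1-\frac1{r_2}\le\frac43(1-\frac1{r_1})$. Consequently there is $j_0=j_0(p)$ such that $A^{j_0}$ maps $L^{\min\{p,2\}}$ to $L^2$, and $L^2$ to $L^{\max\{p,2\}}$. All these bounds are uniform in $U$.

Let $H=(I-A)^{-1}Q$. Then
\[
H=\sum_{j<2j_0}A^jQ+A^{j_0}(I-A)^{-1}A^{j_0}Q .
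\]
Since $m\ge2$, we have $\|Q\|_{\min\{p,2\}}\le C\|Q\|_{p,m}$. Lemma~\ref{lem:L2} therefore gives
\[
\|\mathbf 1_{\{|v|\le R\}}H\|_{p,m}\le C_R\|Q\|_{p,m}\quad\text{for every }R.
\]
By \eqref{eq:S}, we can fix $R$ so that $A'=A\mathbf 1_{\{|v|>R\}}$ has norm at most $1/2$ for both $\|\cdot\|_2$ and $\|\cdot\|_{p,m}$. The identity $H=\sum_{j\ge0}(A')^j(Q+A\mathbf 1_{\{|v|\le R\}}H)$ completes the proof.
\end{proof}

In particular, under Assumption~\ref{as:g},
\begin{equation}\label{eq:bounded}
\|f\|_{\infty,m}+\|Kf\|_{\infty,m}<\infty\quad\text{for every }m.
\end{equation}

\section{Geometric properties of the exit time}\label{sec:exit}
For $\omega\in\S^2$, let $P_\omega$ be the orthogonal projection of $\O$ onto $\omega^\perp$. For $y\in P_\omega$, the chord of $\O$ over $y$ is
\[
\{y+t\omega:\ a(y)<t<a(y)+\ell(y)\}.
\]
The function $a$ is convex, and the length $\ell$ is concave. We define the depth of the chord by
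\[
\delta(y):=\max_td(y+t\omega).
\]
The function $\delta$ is $1$-Lipschitz, and $P_\omega$ contains the disk $B(y,\delta(y))$ of $\omega^\perp$. The dependence of $a,\ell,\delta$ on $\omega$ is suppressed.

We have $\tau_-(x,r\omega)=\tau_-(x,\omega)/r$ and $\tau_-(y+t\omega,\omega)=t-a(y)$. Hence $\tau_-$ is concave in $x$, and its differences are constant along chords. Namely, if $h'$ is the projection of $h$ onto $\omega^\perp$, then
\begin{equation}\label{eq:diff}
\Delta_h\tau_-(y+t\omega,\omega)=h\cdot\omega-\Delta_{h'}a(y),\qquad
\Delta_h^2\tau_-(y+t\omega,\omega)=-\Delta^2_{h'}a(y).
\end{equation}

\begin{lem}\label{lem:first}
For $x\in\O_h^1$,
\begin{equation}\label{eq:angular}
\int_{\S^2}|\Delta_h\tau_-(x,\omega)|\,d\omega\le C|h|\log\frac{2D}{|h|}.
\end{equation}
For $1\le\beta<2$, with $y$ ranging over the projection of $\O^1_h$ onto $\omega^\perp$,
\begin{equation}\label{eq:lines}
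\int_{\S^2}\int|\Delta_h\tau_-|^\beta\,dyd\omega\le C|h|^\beta.
\end{equation}
\end{lem}

\begin{proof}
Let $X$ be the symmetric difference of the convex sets $x-\O$ and $x+h-\O$. In polar coordinates, the left hand side of \eqref{eq:angular} equals $\int_X|z|^{-2}dz$. Each line parallel to $h$ meets $X$ in a set of length at most $2|h|$, so $|X\cap B(0,r)|\le2\pi r^2|h|$. Thus the ball $|z|\le|h|$ contributes at most $C|h|$, and so does each dyadic shell in $|h|\le|z|\le D$. This proves \eqref{eq:angular}.

By \eqref{eq:diff} and the convexity of $P_\omega$, the inner integral in \eqref{eq:lines} is at most $C|h|^\beta\int_{P_\omega}(1+|\nabla a|^2)^{\beta/2}dy$. The graph of $a$ is a locally Lipschitz part of $\partial\O$. Almost everywhere on it, $(1+|\nabla a|^2)^{-1/2}=|n\cdot\omega|$ and $dy=|n\cdot\omega|\,d\Sigma$, where $\Sigma$ is the surface measure. It remains to note that
\[
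\int_{\partial\O}\int_{\S^2}|n\cdot\omega|^{1-\beta}\,d\omega d\Sigma<\infty. \qedhere
\]
\end{proof}

The next lemma says that $\delta$ is the length scale on which $\tau_-$ varies across chords.

\begin{lem}\label{lem:second}
Fix $\omega\in\S^2$ and $y_0\in P_\omega$. Write $\ell_0=\ell(y_0)$, $\delta_0=\delta(y_0)$ and $B_0=B(y_0,\delta_0/4)\subset\omega^\perp$.
\begin{enumerate}
\item[(a)] If $x\in\O_h^2$ lies on the chord over $y_0$, then
\[
|\tau_-(x\pm h,\omega)-\tau_-(x,\omega)|\le\ell_0\min\{1,|h|/\delta_0\}.
\]
\item[(b)] On $B_0$, the ratios $\ell/\ell_0$ and $\delta/\delta_0$ lie in $[3/4,5/4]$.
\item[(c)] If $|h|\le\delta_0/8$, then $\int_{B_0}|\Delta_{h'}^2a|\,dy\le C\ell_0|h|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
A nonnegative concave function $u$ on a ball $B(x_0,\delta_0)$ satisfies
\begin{equation}\label{eq:concave}
|u(x_0+z)-u(x_0)|\le u(x_0)|z|/\delta_0\quad\text{for }|z|<\delta_0.
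\end{equation}
Indeed, $u(x_0\pm z)\ge(1-|z|/\delta_0)u(x_0)$, and $u(x_0+z)\le2u(x_0)-u(x_0-z)$. Applied to $\ell$, this proves the first half of (b). The second half holds because $\delta$ is $1$-Lipschitz.

By concavity, $0\le\tau_-(x\pm h,\omega)\le2\tau_-(x,\omega)$, so the difference in (a) is at most $\tau_-(x,\omega)\le\ell_0$. Let $x_0$ be a point of the chord with $d(x_0)=\delta_0$. If $|h|<\delta_0$, we may replace $x$ by $x_0$ in view of \eqref{eq:diff}, and then (a) follows from \eqref{eq:concave}.

For (c), let $u(y)=\tau_-(x_0+y-y_0,\omega)$ on $B(y_0,\delta_0)$. Then $0\le u\le2\ell_0$, and $u+a$ is constant. Choose a smooth $\chi\ge0$ supported in $B(y_0,\delta_0/2)$, with $\chi=1$ on $B_0$ and $|\nabla^2\chi|\le C\delta_0^{-2}$. Since $\Delta^2_{h'}a\ge0$,
\[
\int_{B_0}|\Delta^2_{h'}a|\,dy\le-\int\chi\,\Delta_{h'}^2u\,dy=-\int u\,\Delta^2_{h'}\chi\,dy\le C\ell_0|h|^2. \qedhere
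\]
\end{proof}

We record two more facts. If $B(0,r_0)\subset\O$ and $t<r_0$, then $d\ge t$ on $(1-t/r_0)\O$. Hence, uniformly in $\omega$,
\begin{equation}\label{eq:layer}
|\{x\in\O:d(x)<t\}|\le Ct,\qquad|\{y\in P_\omega:\delta(y)<t\}|\le Ct.
\end{equation}
Also, the part of $\O$ near $\partial\O$ is covered by finitely many \emph{patches}. In suitable Cartesian coordinates, each of them is a subset of $\O$ of the form
\begin{equation}\label{eq:patch}
\{x=(x',\phi(x')+t):\ x'\in B',\ 0<t<t_0\},\qquad\text{with }d(x)\asymp t.
\end{equation}
Here $B'$ is an open disk, $t_0\le1$, and $\phi$ is a convex Lipschitz function whose graph lies in $\partial\O$.

\section{The geometric integral}\label{sec:integral}
For $x\in\O$, let
\[
\M(x):=\{z\in\R^3:x\pm z\in\O\},\qquad m_p(x):=\int_{\M(x)}w_p(|z|)\,dz .
\]
The set $x+\M(x)$ is the Macbeath region of $x$ \cite{Mac}. The radial function of $\M(x)$ is $\rho(x,\omega)=\min\{\tau_-(x,\omega),\tau_-(x,-\omega)\}$. We put $\psi_p(r):=r^3w_p(r)$.

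\begin{lem}\label{lem:forms}
For each fixed $\eta>0$, we have
\begin{gather}
\G_{s,p}(\O)\asymp\int_\O\frac{m_p(x)}{d(x)^{sp}}\,dx,\label{eq:form1}\\
m_p(x)\asymp\int_{|v|<\eta}\min\{1,\tau_-(x,v),\tau_-(x,-v)\}^p\,dv,\label{eq:form2}\\
\int_{\S^2}\int_{P_\omega}\frac{\ell\,\psi_p(\ell)}{\delta^{sp}}\,dyd\omega\le C\,\G_{s,p}(\O).\label{eq:form3}
\end{gather}
\end{lem}

\begin{proof}
Since $w_p(2r)\asymp w_p(r)$, we obtain \eqref{eq:form1} by taking $(x+y)/2$ and $(x-y)/2$ as variables in \eqref{eq:G}. For $0<\rho\le D$, direct integration shows that
\[
\int_0^\rho w_p(r)r^2\,dr\asymp\psi_p(\rho)\asymp\int_0^\eta\min\{1,\rho/r\}^pr^2\,dr .
\]
This gives \eqref{eq:form2}, and also $m_p(x)\asymp\int_{\S^2}\psi_p(\rho(x,\omega))\,d\omega$. Insert the last formula in \eqref{eq:form1} and, for fixed $\omega$, integrate along chords. On the middle half of a chord, $\ell/4\le\rho\le\ell/2$ and $d\le\delta$. This proves \eqref{eq:form3}.
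\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
We use \eqref{eq:form1}. By \eqref{eq:layer}, $d^{-\theta}$ is integrable on $\O$ for every $\theta<1$. Given $x\in\O$, write $d=d(x)$, let $q$ be a nearest boundary point, and put $n=(q-x)/d$. The plane through $q$ orthogonal to $n$ supports $\O$, so $|z\cdot n|<d$ on $\M(x)$. Let $\M'(x)$ be the projection of $\M(x)$ onto $n^\perp$. As $w_p$ is nonincreasing,
\begin{equation}\label{eq:slab}
m_p(x)\le2d\int_{\M'(x)}w_p(|\xi|)\,d\xi .
\end{equation}

(a) Since $p>1$, \eqref{eq:slab} gives $m_p\le Cd$. So $\G_{s,p}$ is finite for $sp<2$.

For the divergence, consider a patch \eqref{eq:patch}. By Alexandrov's theorem \cite{EG}, a convex function has a second order Taylor expansion at almost every point. Thus, for a.e.\ $x'\in B'$, there is $A=A(x')>0$ such that
\[
0\le\phi(x'+\xi)-\phi(x')-\nabla\phi(x')\cdot\xi\le A|\xi|^2\quad\text{for small }\xi.
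\]
For small $t$ and $x=(x',\phi(x')+t)$, it follows that
\[
\M(x)\supset\{(\xi,\nabla\phi(x')\cdot\xi+\zeta):\ A|\xi|^2<t/2,\ |\zeta|<t/2\}.
\]
This set has volume $ct^2$ and lies in $B(0,C\sqrt t)$, where $c,C$ depend on $x'$. Hence $m_p(x)\ge ct^2w_p(C\sqrt t)\ge c't^{p\sigma_p-1}$. If $s\ge\sigma_p$, the integral of $m_pd^{-sp}$ in $t$ diverges for a.e.\ $x'$.

(b) Near the center of the disk, $\O$ coincides with a half-space. There $\M(x)$ contains a cylinder of fixed radius and height $d$. So $m_p\ge cd$, and the integral diverges for $sp\ge2$.

(c) If the Gaussian curvature is positive, there is $R>0$ such that $\O\subset B(q-Rn(q),R)$ for all $q\in\partial\O$. This is Blaschke's rolling theorem, which is also proved in \cite[Section 5]{CCHS}. If $x\pm z\in\O$, the parallelogram law gives $(R-d)^2+|z|^2<R^2$. Thus
\begin{equation}\label{eq:ball}
\M(x)\subset B\bigl(0,\sqrt{2Rd(x)}\bigr).
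\end{equation}
By \eqref{eq:slab}, $m_p\le Cd^{p\sigma_p-1}\log(e+1/d)$, so $\G_{s,p}$ is finite for $s<\sigma_p$.

Now suppose only that $\partial\O$ is $C^2$ with positive mean curvature. The larger principal curvature is bounded below. By compactness, there are $r_1,c_1>0$ with the following property. At each $q\in\partial\O$ there is a unit tangent vector $e$ such that $q+te-\zeta n\in\O$ and $|t|\le r_1$ imply $\zeta\ge c_1t^2$. Hence $te\in\M'(x)$ and $|t|\le r_1$ imply $c_1t^2\le2d$. The bounded symmetric convex set $\M'(x)$ therefore has a boundary point within distance $C\sqrt d$ of the origin. A supporting line at this point and its reflection enclose $\M'(x)$ in a strip of width $C\sqrt d$. By \eqref{eq:slab}, $m_2\le Cd^{3/2}\log(e+1/d)$, and $\G_{s,2}$ is finite for $s<5/4$.

(d) By symmetry, take $x_3\ge0$. We use $x'$ and $t=1-x_3-|x'|^N\asymp d(x)$ as coordinates. If $(\xi,\zeta)\in\M(x)$, then
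\[
|x'\pm\xi|^N\pm\zeta<|x'|^N+t.
\]
For given $\xi$, this confines $\zeta$ to an interval of length at most $2t$. Adding the two inequalities and using the convexity of $r\mapsto r^{N/2}$, we obtain
\[
t>(|x'|^2+|\xi|^2)^{N/2}-|x'|^N\ge|\xi|^2(|x'|^2+|\xi|^2)^{N/2-1}.
\]
Consequently $m_2(x)\le Ct\min\{t^{1/N},t^{1/2}|x'|^{1-N/2}\}$. As $N>6$, this gives $\int m_2\,dx'\le Ct^{1+3/N}$.

Conversely, let $t$ be small and $r=\frac12(t/2)^{1/N}$. If $|x'|<r$, then $\M(x)$ contains $\{|\xi|<r,\ |\zeta|<t/2\}$, so $m_2(x)\ge ct^{1+1/N}$. Hence $\int m_2\,dx'\ge ct^{1+3/N}$. It follows that $\G_{s,2}$ is finite exactly when $\int_0^1t^{1+3/N-2s}dt$ is.
\end{proof}

\section{Second differences for the transport equation}\label{sec:transport}
In this section $U=\O_h^2$ and $0<\alpha<1$. For $(x,v)\in U\times\R^3$ and $j=-1,0,1$, let $\tau_j=\tau_-(x+jh,v)$. Then $\tau_U=\min\{\tau_{-1},\tau_1\}\le\tau_0$. We set
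\[
T:=\max_j\tau_j-\tau_U,\qquad\bar T:=\min\{1,T\},\qquad Z:=\min\{1,|\Delta_h^2\tau_-|\},
\]
and
\begin{equation}\label{eq:E}
E_{h,\alpha}(x,v):=e^{-\nu_0\tau_U}\bigl(|h|^{1+\alpha}+\bar T^{1+\alpha}+Z\bigr).
\end{equation}
This function dominates both terms on the right hand side of \eqref{eq:key}.

\begin{lem}\label{lem:comm}
If $\|H(\cdot,v)\|_{C^{0,\alpha}(\overline\O)}\le\jv^{-6}$ for a.e.\ $v$, then
\begin{equation}\label{eq:comm}
|\C_hH|\le C\jv^{-5}E_{h,\alpha}.
\end{equation}
If $g$ is of class $C^{1,\alpha}$, then $|\Delta_h^2Jg|\le C\jv^{-5}E_{h,\alpha}$.
\end{lem}

\begin{proof}
Let $c_{\pm1}=1$, $c_0=-2$, $t_j=\tau_j-\tau_U\in[0,T]$, and $z=x-\tau_Uv$. Then
\[
\C_hH(x,v)=e^{-\nu\tau_U}\sum_jc_j\int_0^{t_j}e^{-\nu t}H(z+jh-tv,v)\,dt .
\]
Replacing $H(z+jh-tv,v)$ by $H(z,v)$ changes the sum by at most
\[
4\jv^{-6}\int_0^Te^{-\nu_0t}(|h|+t|v|)^\alpha\,dt\le C\jv^{-5}\bigl(|h|^\alpha\bar T+\bar T^{1+\alpha}\bigr).
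\]
Moreover, $|\int_0^{t_j}e^{-\nu t}dt-t_j|\le\nu T^2/2$ and $\sum_jc_jt_j=\Delta_h^2\tau_-$. Therefore
\[
\Bigl|\sum_jc_j\int_0^{t_j}e^{-\nu t}dt\Bigr|\le\min\Bigl\{\frac4{\nu_0},\,|\Delta_h^2\tau_-|+2\nu T^2\Bigr\}\le C\jv(Z+\bar T^2).
\]
These two bounds prove \eqref{eq:comm}.

Now let $g=G|_{\Gamma_-}$ and $H_G=\nu G+v\cdot\nabla_xG$. Integration along trajectories, in $\O$ and in $U$ respectively, gives
\[
Jg=G-S_\O H_G,\qquad \Delta_h^2G-S_U\Delta_h^2H_G=e^{-\nu\tau_U}\Delta_h^2G(z,v).
\]
Hence $\Delta_h^2Jg=e^{-\nu\tau_U}\Delta_h^2G(z,v)-\C_hH_G$. Since $|\Delta_h^2G|\le Ce^{-a|v|^2}|h|^{1+\alpha}$, the second claim follows from \eqref{eq:comm}.
\end{proof}

\begin{lem}\label{lem:E}
Let $1<p<\infty$ and $0<\kappa<\min\{(1+\alpha)p,\,p+1,\,4\}$. Then
\[
\|\jv^{-3}E_{h,\alpha}\|_p^p\le C|h|^\kappa+C\int_{\S^2}\int_{P_\omega}\ell\,\psi_p(\ell)\min\Bigl\{1,\frac{|h|}\delta\Bigr\}^\kappa dyd\omega .
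\]
\end{lem}

\begin{proof}
The term $|h|^{1+\alpha}$ in \eqref{eq:E} contributes at most $C|h|^\kappa$. For the other terms, fix $v=r\omega$. By \eqref{eq:diff}, $\bar T$ and $Z$ are functions of $y\in P_\omega$. We set them equal to zero if the chord over $y$ misses $U$. Define on $P_\omega$
\[
\lambda=\frac\ell r,\qquad\mu=\min\{1,\lambda\},\qquad\theta=\min\Bigl\{1,\max\{1,\lambda\}\frac{|h|}\delta\Bigr\},
\]
so that $\mu\theta=\min\{1,\lambda,\lambda|h|/\delta\}$. Lemma~\ref{lem:second}(a) gives
\begin{equation}\label{eq:TZ}
\bar T+Z\le C\mu\theta .
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{eq:Z}
\int_{P_\omega}\mu Z^p\,dy\le C\int_{P_\omega}\mu^{p+1}\theta^{p+1}\,dy.
\end{equation}
This gains one power of $\theta$ over \eqref{eq:TZ}, which is what allows $s>1$. Let $y_0$ and $B_0$ be as in Lemma~\ref{lem:second}, and use the subscript $0$ for values at $y_0$. On $B_0$ we have $\mu\asymp\mu_0$ and $\theta\asymp\theta_0$. If $\theta_0<1/8$, then $|h|/\delta_0\le\theta_0<1/8$ and $\mu_0\theta_0=\lambda_0|h|/\delta_0$. So Lemma~\ref{lem:second}(c) yields
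\[
\frac1{|B_0|}\int_{B_0}Z\,dy\le C\lambda_0\frac{|h|^2}{\delta_0^2}\le C\mu_0\theta_0^2 .
\]
If $\theta_0\ge1/8$, this average is still at most $C\mu_0\theta_0^2$, by \eqref{eq:TZ}. Using \eqref{eq:TZ} for the factor $Z^{p-1}$, we get in both cases
\[
\frac1{|B_0|}\int_{B_0}\mu Z^p\,dy\le C\mu_0^{p+1}\theta_0^{p+1}.
\]
Integrate over $y_0\in P_\omega$. If $|y_0-y|<\delta(y)/5$, then $y\in B_0$ and $|B_0|\le C\delta(y)^2$. Hence Fubini's theorem gives \eqref{eq:Z}.

\emph{Step 2.} The integral of $e^{-p\nu_0\tau_U}$ along a chord of $U$, with respect to length, is at most $\min\{\ell,r/(p\nu_0)\}\le Cr\mu$. By \eqref{eq:TZ}, \eqref{eq:Z} and the choice of $\kappa$,
\[
\int_Ue^{-p\nu_0\tau_U}\bigl(\bar T^{(1+\alpha)p}+Z^p\bigr)\,dx\le Cr\int_{P_\omega}\mu^{p+1}\theta^\kappa\,dy .
\]
We multiply by $\jv^{-3p}$, integrate with $dv=r^2drd\omega$, and use $\theta\le\max\{1,\lambda\}\min\{1,|h|/\delta\}$. Since $\kappa<4$, the integral in $r$ is
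\begin{align*}
\int_0^\infty\frac{r^3\mu^{p+1}\max\{1,\lambda\}^\kappa}{(1+r)^{3p}}\,dr
&\le\ell^\kappa\int_0^\ell r^{3-\kappa}\,dr+\ell^{p+1}\int_\ell^\infty\frac{r^{2-p}}{(1+r)^{3p}}\,dr\\
&\le C\ell\,\psi_p(\ell).
\end{align*}
This completes the proof.
\end{proof}

\begin{cor}\label{cor:E}
If $\G_{s,p}(\O)<\infty$ and $s<1+\alpha$, then
\[
\int_{|h|\le D}\frac{\|\jv^{-3}E_{h,\alpha}\|_p^p}{|h|^{3+sp}}\,dh\le C\bigl(1+\G_{s,p}(\O)\bigr).
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:geometry}(a), $sp<p\sigma_p<\min\{p+1,4\}$. So we may take $\kappa>sp$ in Lemma~\ref{lem:E}. Then
\[
\int_{\R^3}\min\{1,|h|/\delta\}^\kappa|h|^{-3-sp}\,dh=C\delta^{-sp},
\]
and \eqref{eq:form3} applies.
\end{proof}

\section{Regularity of the collision term and of the solution}\label{sec:regularity}
In order to use Lemma~\ref{lem:comm} with $H=Kf$, we need H\"older continuity of $Kf$.

\begin{lem}\label{lem:Kf}
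Suppose $g$ satisfies Assumption~\ref{as:g}. For all $0<\alpha<1$ and $m\ge2$,
\[
\|\Delta_hKf\|_{\infty,m}\le C|h|^\alpha,\qquad\|\Delta_hf\|_2\le C|h|^\alpha,\qquad\|\Delta_h^2Kf\|_2\le C|h|^{\alpha+\frac12}.
\]
\end{lem}

\begin{proof}
We may assume $\alpha\ge1/2$. In this proof, let $U=\O_h^1$ and $H=Kf$.

\emph{Step 1. The equation for $\Delta_hf$.} Put $z=x-\tau_Uv$ and $t_j=\tau_-(x+jh,v)-\tau_U$ for $j=0,1$. One of the $t_j$ is zero, and the other is $\Theta/|v|$, where $\Theta=|\Delta_h\tau_-(x,v/|v|)|$. From \eqref{eq:IE},
\begin{equation}\label{eq:firstdiff}
\Delta_hf=B_h+S_UK\Delta_hf,\qquad B_h=e^{-\nu\tau_U}b_h,
\end{equation}
where
\[
b_h=\sum_{j=0}^1(-1)^{j+1}\Bigl(e^{-\nu t_j}g(z+jh-t_jv,v)+\int_0^{t_j}e^{-\nu t}H(z+jh-tv,v)\,dt\Bigr).
\]
The function $b_h$ is constant along the chords of $U$. The two values of $g$ in this formula differ by at most
\[
C\min\{e^{-a|v|^2},|h|+\Theta\}\le Ce^{-(1-\alpha)a|v|^2}(|h|+\Theta)^\alpha.
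\]
The two factors $e^{-\nu t_j}$ differ by at most $\min\{1,\nu\Theta/|v|\}$. By \eqref{eq:bounded}, the integrals are at most $C\jv^{-m-3}\min\{1,\Theta/|v|\}$. Altogether,
\begin{equation}\label{eq:b}
|b_h|\le C\jv^{-m-3}\bigl(|h|^\alpha+|v|^{-\alpha}\Theta^\alpha\bigr).
\end{equation}

\emph{Step 2. The uniform bound.} Let $\vartheta$ be the angle between $v\neq0$ and $\omega\in\S^2$. Both $|r-|v||$ and $r\sin\vartheta$ are at most $|v-r\omega|$. Hence
\[
\int_0^\infty\frac{r^{2-\alpha}\,dr}{(1+r)^3|v-r\omega|}\le\frac1{(\sin\vartheta)^{1-\alpha}}\int_0^\infty\frac{r\,dr}{(1+r)^3|r-|v||^\alpha}\le\frac C{(\sin\vartheta)^{1-\alpha}} .
\]
We also have $\jv^mk_0(v-v_*)\le C\langle v_*\rangle^m|v-v_*|^{-1}$, and $1/\sin\vartheta$ is integrable on $\S^2$. By \eqref{eq:b}, H\"older's inequality and \eqref{eq:angular},
\[
\jv^m|KB_h(x,v)|\le C|h|^\alpha+C\int_{\S^2}\frac{|\Delta_h\tau_-(x,\omega)|^\alpha}{(\sin\vartheta)^{1-\alpha}}\,d\omega\le C\Bigl(|h|\log\frac{2D}{|h|}\Bigr)^\alpha .
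\]
Applying $K$ to \eqref{eq:firstdiff} gives $(I-KS_U)\Delta_hH=KB_h$. Lemma~\ref{lem:Lp} with $p=\infty$ now proves the first estimate, the logarithm being harmless because $\alpha<1$ is arbitrary.

\emph{Step 3. The $L^2$ bounds.} By \eqref{eq:b} and \eqref{eq:lines} with $\beta=2\alpha$, we have $[b_h]\le C|h|^\alpha$. Hence $\|B_h\|_2\le C|h|^\alpha$, and the second estimate follows from \eqref{eq:firstdiff} and Lemma~\ref{lem:L2}. Finally, apply Lemma~\ref{lem:avg} to \eqref{eq:firstdiff}, with $F=\Delta_hf$ and $Q=K\Delta_hf$. Since $\Delta_h^2Kf(x,v)=\Delta_hKF(x-h,v)$, this gives the third estimate.
\end{proof}

By Fubini's theorem and the first estimate, for a.e.\ $v$ we have
\[
|Kf(x,v)-Kf(y,v)|\le C\jv^{-6}|x-y|^\alpha\quad\text{for a.e. }x,y\in\O.
\]
Taking limits of averages over small balls in $x$, we obtain a representative of $Kf$ with $\|Kf(\cdot,v)\|_{C^{0,\alpha}(\overline\O)}\le C\jv^{-6}$. Thus Lemma~\ref{lem:comm} yields
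\begin{equation}\label{eq:commKf}
|\C_hKf|\le C\jv^{-5}E_{h,\alpha}\quad\text{for every }0<\alpha<1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $U=\O_h^2$. By Theorem~\ref{thm:geometry}(a), $s<\sigma_p<2$. By \eqref{eq:bounded}, $f$ and $f-Jg$ belong to $L^p$.

Suppose $g$ is of class $C^{1,\alpha}$. Applying $\Delta_h^2$ to \eqref{eq:IE} gives \eqref{eq:key}. By Lemma~\ref{lem:Lp} with $m=2$, Lemma~\ref{lem:comm} and \eqref{eq:commKf},
\begin{equation}\label{eq:final}
\|\Delta_h^2f\|_p\le C\|\Delta_h^2Jg+\C_hKf\|_{p,2}\le C\|\jv^{-3}E_{h,\alpha}\|_p .
\end{equation}
If $1+\alpha>s$, Corollary~\ref{cor:E} and \eqref{eq:besov} show that $f\in L^p_vB^s_p$.

Now let $g$ satisfy only Assumption~\ref{as:g}. We first note that
\begin{equation}\label{eq:KfLp}
\|\Delta_h^2Kf\|_p\le C|h|^{s'}\quad\text{for all }s'<1+\min\{1/2,1/p\}.
\end{equation}
For $p\ge2$, this follows by interpolating the first and third estimates of Lemma~\ref{lem:Kf}. For $p<2$, splitting at $|v|=R\ge1$ and using \eqref{eq:bounded} gives
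\[
\|\Delta_h^2Kf\|_p\le CR^{\frac3p-\frac32}|h|^{\alpha+\frac12}+CR^{\frac3p-m}.
\]
We take $R=(D/|h|)^\epsilon$, with $\epsilon$ and $1-\alpha$ small and then $m$ large.

If $p\ge3/2$, then $\sigma_p\le1+\min\{1/2,1/p\}$, so \eqref{eq:KfLp} holds with some $s'>s$. Choose $\alpha\in(0,1)$ with $1+\alpha>s$. Since
\[
\Delta_h^2(f-Jg)=S_U\Delta_h^2Kf+\C_hKf,
\]
we obtain $\|\Delta_h^2(f-Jg)\|_p\le C|h|^{s'}+C\|\jv^{-3}E_{h,\alpha}\|_p$. We conclude again by Corollary~\ref{cor:E} and \eqref{eq:besov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curved}(a) and (b)]
In view of Theorems~\ref{thm:main}(a) and~\ref{thm:geometry}(c), only \eqref{eq:endpoint} remains. Applying \eqref{eq:ball} at the midpoint of a chord gives $\ell^2\le8R\delta$. Since $\alpha>1/4$, we can take $p=2$ and $\kappa>5/2$ in Lemma~\ref{lem:E}. Then \eqref{eq:final} yields
\[
\|\Delta_h^2f\|_2^2\le C|h|^\kappa+C\int_{\S^2}\int_{P_\omega}\delta^{3/2}\min\{1,|h|/\delta\}^\kappa\,dyd\omega.
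\]
By \eqref{eq:layer}, the set $\{\delta<|h|\}$ contributes at most $C|h|^{5/2}$. For $j\ge0$, the set $\{2^j|h|\le\delta<2^{j+1}|h|\}$ contributes at most $C2^{j(5/2-\kappa)}|h|^{5/2}$. Summing over $j$ proves \eqref{eq:endpoint}.
\end{proof}

\section{Optimality}\label{sec:optimal}
The negative results rest on one observation: a function of the same size as the exit time cannot be smoother than $\G_{s,p}$ allows.

\begin{lem}\label{lem:hardy}
Let $1<p<\infty$, $s>0$ and $\eta>0$. Suppose that $u\in L^p(\{|v|<\eta\};B^s_p(\O))$, and that $|u|\asymp\min\{1,\tau_-\}$ a.e.\ in $\O\times\{|v|<\eta\}$. Then $\G_{s,p}(\O)<\infty$.
\end{lem}

\begin{proof}
Suppose $\G_{s,p}(\O)=\infty$. By Theorem~\ref{thm:geometry}(a), $s\ge2/p$, and we may replace $s$ by $\min\{s,\sigma_p\}$. So we can assume $0<s-1/p<1$. Fix a patch \eqref{eq:patch}.

\emph{Step 1.} We recall the proof of a classical Hardy inequality. Let $\bar u\in B^s_{p,p}(\R^3)$ have the Littlewood--Paley decomposition $\sum_{j\ge0}u_j$. Put $a_j(x')=2^{js}\|u_j(x',\cdot)\|_{L^p(\R)}$, so that $\int\sum_ja_j^p\,dx'\asymp\|\bar u\|^p_{B^s_{p,p}}$. By Bernstein's inequalities in one variable,
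\[
\|u_j(x',\cdot)\|_{L^\infty}+2^{-j}\|\partial_3u_j(x',\cdot)\|_{L^\infty}\le C2^{-j(s-1/p)}a_j(x').
\]
Hence, for a.e.\ $x'\in B'$, the series $\sum_ju_j(x',\phi(x')+t)$ converges uniformly in $t$. Its sum $\gamma_{x'}(t)$ is continuous, and equals $\bar u(x',\phi(x')+t)$ almost everywhere. For $i\ge0$ and $0<t\le2^{-i}$,
\[
2^{i(s-1/p)}|\gamma_{x'}(t)-\gamma_{x'}(0)|\le C\sum_j2^{(i-j)(s-1/p)}\min\{1,2^{j-i}\}\,a_j(x').
\]
Since $0<s-1/p<1$, the right hand side is a convolution of $(a_j)$ with a summable sequence. Young's inequality gives
\begin{equation}\label{eq:hardy}
\int_{B'}\int_0^1\frac{|\gamma_{x'}(t)-\gamma_{x'}(0)|^p}{t^{sp}}\,dtdx'\le C\|\bar u\|_{B^s_{p,p}}^p .
\end{equation}

\emph{Step 2.} Apply \eqref{eq:hardy} to extensions $\bar u$ of $u(\cdot,v)$. Let $n(x')$ be the outward normal at $(x',\phi(x'))$, which exists for a.e.\ $x'$, and let $x=(x',\phi(x')+t)$. If $n(x')\cdot v<0$, the supporting plane shows that $\tau_-(x,v)\le t/|n(x')\cdot v|$. The upper bound on $|u|$ then forces $\gamma_{x'}(0)=0$, for a.e.\ such pair $(x',v)$. Using the lower bound on $|u|$ and integrating in $v$, we obtain
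\[
\int_{B'}\int_0^{t_0}\frac1{t^{sp}}\int_{\{|v|<\eta,\ n(x')\cdot v<0\}}\min\{1,\tau_-(x,v)\}^p\,dvdtdx'<\infty .
\]
The integrand in \eqref{eq:form2} is even in $v$, so the inner integral is at least $c\,m_p(x)$. Thus $m_pd^{-sp}$ is integrable on every patch. It is bounded away from $\partial\O$. By \eqref{eq:form1}, $\G_{s,p}(\O)<\infty$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}(b) and~\ref{thm:curved}(c)]
Let $0<\eta\le1$. Choose $g_*\in C_c^\infty(\R^3)$ with $0\le g_*\le1$, equal to $1$ for $|v|\le\eta$ and to $0$ for $|v|\ge2\eta$. Then
\[
|KJg_*(x,v)|\le\int_{|v_*|\le2\eta}k_0(v-v_*)\,dv_*\le C\eta^2\jv^{-2}.
\]
The corresponding solution satisfies $(I-KS_\O)Kf=KJg_*$. By Lemma~\ref{lem:Lp}, $\|Kf\|_\infty\le C\eta^2$, with $C$ independent of $\eta$. Fix $\eta$ so that $C\eta^2\le\nu_0/2$. For $|v|<\eta$, equation \eqref{eq:IE} becomes $1-f=S_\O(\nu-Kf)$. Therefore
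\[
\tfrac12\bigl(1-e^{-\nu\tau_-}\bigr)\le1-f\le\tfrac32\bigl(1-e^{-\nu\tau_-}\bigr).
\]
By Lemma~\ref{lem:hardy} with $u=1-f$, we have $f\notin L^p_vB^s_p$ whenever $\G_{s,p}(\O)=\infty$. By Theorem~\ref{thm:geometry}(a), this includes the case $p=2$, $s=5/4$.

For $g=e^{-|v|^2/2}$, the solution is $f=e^{-|v|^2/2}$, by (L3). So $f-Jg=(1-e^{-\nu\tau_-})e^{-|v|^2/2}$, and Lemma~\ref{lem:hardy} applies to $u=f-Jg$.
\end{proof}

\begin{rmk}
The loss of regularity is generic. If $\G_{s,p}(\O)=\infty$ and $g$ satisfies Assumption~\ref{as:g}, then by linearity the solution with datum $g+cg_*$ belongs to $L^p_vB^s_p$ for at most one $c\in\R$.
\end{rmk}

\begin{proof}[Proof of Proposition~\ref{prop:lip}]
The regularity of $f$ and $Kf$ follows from Lemma~\ref{lem:Kf}, \eqref{eq:besov} and the bound $\|\Delta^2_hf\|_2\le2\|\Delta_hf\|_2$.

If $\G_{1,2}(\O)=\infty$, the datum $g_*$ is the required example. Suppose $\G_{1,2}(\O)<\infty$. By Theorem~\ref{thm:main}(a), it suffices to find $g$ satisfying Assumption~\ref{as:g} with $Jg\notin L^2_vH^1_x$. The two statements of Theorem~\ref{thm:main}(a) also show that $Jg_0\in L^2_vH^1_x$ for $g_0=e^{-|v|^2}$. Choose a measurable $\xi(v)\perp v$ with $|\xi(v)|=e^{|v|^2}$, and set
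\[
g(q,v)=e^{-|v|^2}\sin(\xi(v)\cdot q).
\]
This datum satisfies Assumption~\ref{as:g}, and $Jg=\sin(\xi(v)\cdot x)Jg_0$. Hence
\[
\bigl|\nabla_xJg-\sin(\xi(v)\cdot x)\nabla_xJg_0\bigr|=e^{-\nu\tau_-}|\cos(\xi(v)\cdot x)|.
\]
For $|v|\ge1$, we have $\nu\tau_-\le2\nu_1D$. By the Riemann--Lebesgue lemma, $\int_\O\cos^2(\xi(v)\cdot x)\,dx\to|\O|/2$ as $|v|\to\infty$. So the right hand side is not in $L^2(\O\times\R^3)$, and neither is $\nabla_xJg$.
\end{proof}

\end{document}
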